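\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\NS}{\mathsf{NS}_{\omega_1}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\pow}{\mathscr{P}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
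\newcommand{\sM}{\mathscr{M}}
\newcommand{\utwo}{\mathbf{u}_2}
\newcommand{\cat}{{}^\frown}

\title[Increasing the second uniform indiscernible with one sequence]
{Increasing the second uniform indiscernible\\ with one generic sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stationary set preserving forcing, side conditions, second uniform indiscernible, precipitous ideals.}
\subjclass[2020]{03E57, 03E50, 03E05}

\begin{document}

\begin{abstract}
De Bondt and Veli\v{c}kovi\'c proved that, if $\NS$ is precipitous, a strongly stationary set preserving forcing can make $H_\lambda$ the $\omega_1$-th generic iterate of a countable model. This model is iterable if $H_\lambda^\#$ exists, and with enough sharps the forcing pushes $\utwo$ above $\lambda$. We give a simpler proof, which uses no games. A condition is one finite sequence of elements of $H_\lambda$ together with finitely many countable models, and the order is reverse inclusion in both coordinates. The iteration is obtained by taking Skolem hulls of the generic sequence.
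\end{abstract}

\maketitle

\section{Introduction}

When every real has a sharp, the second uniform indiscernible $\utwo$ is the projective ordinal $\boldsymbol{\delta}^1_2$, so that $\utwo=\omega_2$ is an effective failure of the continuum hypothesis. Steel and Van Wesep \cite{SVW} obtained this equality together with $\mathsf{ZFC}$ by forcing over a model of determinacy. Woodin \cite[Theorem 3.17]{W} derived it from the saturation of $\NS$ and the existence of $\pow(\omega_1)^\#$. His proof rests on a boundedness principle: the $\omega_1$-th generic iterate of a countable iterable model has height less than $\utwo$. One can therefore increase $\utwo$ by forcing such an iterate to be tall. Starting from a precipitous ideal, Ketchersid, Larson and Zapletal \cite{KLZ} did this with a Namba-style forcing whose conditions are trees. Claverie and Schindler \cite{CS} did it with a version of Jensen's $\mathcal L$-forcing \cite{J}, whose conditions are finite pieces of a description of the whole iteration. When the ideal is $\NS$, these forcings are stationary set preserving (ssp). De Bondt and Veli\v{c}kovi\'c \cite[Proposition 5.6, Theorem 5.10]{DV} then proved a sharper result: \emph{if $\NS$ is precipitous and $\lambda\gg\omega_1$ is regular, some strongly ssp forcing adds a generic iteration of length $\omega_1$ with direct limit $H_\lambda^V$, and the first model of the iteration is iterable if $H_\lambda^\#$ exists.} Being strongly ssp is an analogue of strong properness. It implies, for example, that no fresh function on $\omega_1$ is added.

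This note gives a simpler proof of that theorem and of its consequences for $\utwo$ (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). We use a different poset, under the same hypotheses. In \cite{DV}, each model in a condition carries a winning strategy and a partial run of a game. The models grow separately as these runs are extended, and the iteration is assembled from their limits. In our forcing the models never change. They only restrict a single finite sequence of elements of $H_\lambda$, as in Todorcevic's side condition method \cite{T}, and they are discarded once the generic sequence has been added. Two short arguments carry the proof. First, the side conditions are defined so that their existence is witnessed by the set $j[H_\lambda]$, where $j$ is a generic ultrapower embedding (Proposition~\ref{prop:many}). This replaces the games, their determinacy and the construction of a run defeating a given strategy. Second, one finite induction codes a set into the sequence without disturbing the side conditions (Lemma~\ref{lem:descent}). This gives both density statements that we need. The continuity of the iteration and the form of its successor steps then hold by definition. Sections~\ref{S:prelim} and~\ref{S:ssp} contain known material, and the proof itself is in Sections~\ref{S:roots} and~\ref{S:forcing}.

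Several ingredients are borrowed. The closest work is \cite{DV}, from which we take the use of hulls that gain no countable ordinals and the amalgamation in Proposition~\ref{prop:ssp}. Our roots are what a complete run of the catching-capturing game of \cite{DV} would produce against an opponent who, in a collapse extension, lists every challenge. They are also one-step versions of the certificates of \cite{CS}. Transferring a witness into the generic ultrapower by absoluteness is the method of \cite{CS}; see also \cite[Theorem 3.8]{CZ}. The aim of adding one $\omega$-sequence whose hulls are selfgeneric comes from \cite{KLZ}. A downward recursion through the side conditions appears in the Namba-type forcing of \cite{DV2}, and \cite{KV} develops a general game-based theory of ssp forcings with a working part and side conditions.

\section{Preliminaries}\label{S:prelim}

As in \cite{DV}, $x\ll\theta$ abbreviates $\pow(\pow(x))\in H_\theta$. Fix a regular cardinal $\lambda\gg\omega_1$, let $H=H_\lambda^V$, and fix a regular cardinal $\mu>|H|$. Any regular $\mu\gg\lambda$ will do. Let
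\[ \fH=(H,\in,\lhd,R), \]
where $\lhd$ is a well-ordering of $H$, and $R\subseteq H$ is $H^\#$ if this sharp exists and is empty otherwise. For $A\subseteq H$, the set $\Sk(A)$ of points definable in $\fH$ from parameters in $A$ is the least elementary substructure of $\fH$ that includes $A$. For a sequence $s$ of elements of $H$ and $\delta\leq\omega_1$, put $\Sk(s,\delta)=\Sk(\ran(s)\cup\delta)$.

For an elementary submodel $N$ of some $H_\theta$ we write $\delta_N=N\cap\omega_1$. If $x\in\bigcup N$, then
\[ N(x)=\{g(x): g\in N \text{ is a function and } x\in\dom(g)\} \]
is the least elementary submodel of $H_\theta$ that includes $N\cup\{x\}$. Every function from $H$ to $H_\mu$ belongs to $H_\mu$. Hence, if $H,H_\mu\in N$ and $s\in H$, then
\begin{equation}\label{eq:hull}
N(s)\cap H_\mu=(N\cap H_\mu)(s).
\end{equation}

\subsection{Iterable structures}

By a \emph{maximal antichain} we mean one in the poset $\NS^+$ of stationary subsets of $\omega_1$, ordered by inclusion. All of these belong to $H$. When we discuss a subset of $H$ that lies in a generic extension, $\omega_1$ and $\NS^+$ keep the meaning they have in $H$.

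\begin{definition}
A set $X\prec(H,\in)$ with $\delta_X<\omega_1$ is \emph{selfgeneric} if every maximal antichain $\cA\in X$ has a member $S\in X$ with $\delta_X\in S$.
\end{definition}

Let $\sM_0$ be a countable transitive model of $\mathsf{ZFC}^-$ in which $\pow(\pow(\omega_1))$ exists and $\NS$ is precipitous. If $\NS$ is precipitous in $V$, then $H$ satisfies this theory. A \emph{generic iteration} of $\sM_0$ is a commuting system of models $\sM_\alpha$ and embeddings $j_{\alpha\beta}$, with direct limits at limit stages, in which $j_{\alpha,\alpha+1}$ is the ultrapower embedding given by a filter that is $(\NS^+)^{\sM_\alpha}$-generic over $\sM_\alpha$. Well-founded models are identified with their transitive collapses, and only the last model may be ill-founded. We call $\sM_0$ \emph{iterable} if no iteration of length at most $\omega_1+1$ ends in an ill-founded model. It suffices to check countable lengths, so iterability is a $\Pi^1_2$ property of a real coding $\sM_0$.

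\begin{lemma}\label{lem:chain}
Assume that $\NS$ is precipitous. In a generic extension that preserves $\omega_1$, let $(X_\alpha:\alpha<\omega_1)$ be a continuous chain of countable selfgeneric elementary substructures of $\fH$ with union $H$, such that $X_{\alpha+1}=\Sk(X_\alpha\cup\{\delta_{X_\alpha}\})$ for all $\alpha$. Then the transitive collapses of the $X_\alpha$, with the maps induced by inclusion, form a generic iteration with direct limit $H$.
\end{lemma}

\begin{proof}
Let $X=X_\alpha$ and $\delta=\delta_X$, and let $\pi:X\to\sM$ be the collapse. Since $\delta$ lies in every club belonging to $X$, the set $U=\{\pi(S):S\in X\cap\pow(\omega_1),\ \delta\in S\}$ is a filter on $(\NS^+)^{\sM}$. It is generic over $\sM$ because $X$ is selfgeneric. As $H$ is closed under $\omega_1$-sequences in $V$, a Skolem function of $\fH$ with parameters in $X$, restricted to $\omega_1$, belongs to $X$. So $X_{\alpha+1}=\{f(\delta):f\in X,\ \dom(f)=\omega_1\}$. The map $[\pi(f)]_U\mapsto f(\delta)$ is thus an isomorphism from the ultrapower of $\sM$ onto $X_{\alpha+1}$, and it turns the ultrapower embedding into the inclusion. At limit stages, the direct limit of a chain is its union.
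\end{proof}

Iterability will come from the following result; see \cite[Lemmas 3.8 and 3.10]{W} or \cite[Section 1]{L}.

\begin{fact}[Woodin]\label{fact:W}
Let $N$ be a countable transitive model of a sufficiently large finite fragment of $\mathsf{ZFC}$ in which $\NS$ is precipitous and $\chi\gg\omega_1$ is regular. Every generic iteration of $H_\chi^N$ extends, by the same filters, to a generic iteration of $N$. If the length of the iteration belongs to $N$, all of its models are well-founded.
\end{fact}

\begin{lemma}\label{lem:iterable}
Assume that $\NS$ is precipitous and that $H^\#$ exists. In any generic extension, the transitive collapse $\sM$ of a countable $X\prec\fH$ is iterable.
\end{lemma}

\begin{proof}
Let $\Phi(K)$ say that $\Col(\omega,K)$ forces $K$ to be iterable. Then $\Phi(H)$ holds in $V$, since a counterexample would contradict Fact~\ref{fact:W} after a further collapse of a suitable $V_\eta$. By Shoenfield absoluteness, $\Phi(H)$ holds in $L(H)$. It suffices to find an elementary embedding of $L(\sM)$ into $L(H)$ that sends $\sM$ to $H$. Then $\Phi(\sM)$ holds in $L(\sM)$, and $\sM$ is iterable by Shoenfield absoluteness again.

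The embedding comes from the usual condensation of sharps. We view $H^\#$ as the set of pairs $(\varphi,x)$, with $x\in H$, such that $L(H)\models\varphi(x,H,\vec\iota\,)$ for increasing indiscernibles $\vec\iota$. Let $Z$ be the class of points definable in $L(H)$ from $H$, elements of $X$ and indiscernibles. A point of $Z\cap H$ is definable in $\fH$ from elements of $X$, so $Z\cap H=X$. If a formula with parameters in $Z$ has a witness in $L(H)$, it has one that is ordinal definable there from $H$ and some $y\in H$. This property of $y$ can be read off from $H^\#$, so we may take $y\in X$, and then the least such witness lies in $Z$. Thus $Z\prec L(H)$, and the inverse of the collapse of $Z$ is as required.
\end{proof}

\subsection{The second uniform indiscernible}

For a real $x$, let $\omega_1^{+L[x]}$ be the cardinal successor in $L[x]$ of the true $\omega_1$. We use the standard fact that, if every real has a sharp, then
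\begin{equation}\label{eq:u2}
\utwo=\sup\{\omega_1^{+L[x]}:x\in\mathbb R\}\leq\omega_2.
\end{equation}
The next lemma is Woodin's boundedness principle \cite[Lemma 3.15]{W}, in the form we need.

\begin{lemma}\label{lem:bound}
If the real $x$ codes a countable iterable model $\sM$, then every $\omega_1$-th iterate of $\sM$ has height less than $\omega_1^{+L[x]}$.
\end{lemma}

\begin{proof}
Let $g$ be $\Col(\omega,\omega_1)$-generic, and let $y\in L[x][g]$ be a real coding $\omega_1^V$. In $V[g]$ the model $\sM$ is still iterable. So the reals that code the ordinals of an $\omega_1^V$-th iterate of $\sM$ form a $\Sigma^1_1(x,y)$ set of well-orderings. By $\Sigma^1_1$ boundedness, their order types are less than $\omega_1^{L[x][g]}$, which is the successor of $\omega_1^V$ in $L[x]$.
\end{proof}

\section{The strongly ssp property}\label{S:ssp}

A set $E\subseteq[H_\theta]^\omega$ is \emph{projective stationary} if $\{N\in E:\delta_N\in S\}$ is stationary for every stationary $S\subseteq\omega_1$. The following notions are from \cite[Section 3]{DV}.

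\begin{definition}
Let $\bbP$ be a poset and let $N\prec H_\theta$ be countable with $\bbP\in N$. A \emph{trace} of $q\in\bbP$ on $N$ is a condition $\bar q$ such that $N(\bar q)\cap\omega_1=\delta_N$ and every $r\leq\bar q$ in $N(\bar q)$ is compatible with $q$. A condition is \emph{strongly $(N,\bbP)$-semigeneric} if each of its extensions has a trace on $N$.

The poset $\bbP$ is \emph{strongly ssp} if, for every regular $\theta\gg\bbP$, there are projective stationary many $N\prec H_\theta$ such that each $p\in\bbP\cap N$ has a strongly $(N,\bbP)$-semigeneric extension.
\end{definition}

\begin{lemma}\label{lem:ssp}
A strongly ssp forcing preserves $\omega_1$ and all stationary subsets of $\omega_1$.
\end{lemma}

\begin{proof}
Let $S$ be stationary, and let $p$ force that $\dot C$ is closed and unbounded in $\omega_1^V$. Take $N$ as in the definition with $p,\dot C\in N$ and $\delta_N\in S$, and take a strongly semigeneric $p^*\leq p$. Let $q\leq p^*$ have trace $\bar q$, and let $\xi<\delta_N$. The conditions $\bar q$ and $p$ are compatible: otherwise we extend $q$ no further and argue inside $N(\bar q)$ as follows. There is $r\leq\bar q$ in $N(\bar q)$ that either extends $p$ or is incompatible with $p$, and the second case is impossible because $r$ is compatible with $q\leq p$. By elementarity we may also assume that $r\Vdash\eta\in\dot C$ for some $\eta>\xi$ in $N(\bar q)$. Then $\eta<\delta_N$ and $r$ is compatible with $q$. So $p^*$ forces that $\dot C$ is unbounded in $\delta_N$, and hence that $\delta_N\in\dot C\cap S$. Finally, if $\omega_1^V$ became countable, it would have a club subset of order type $\omega$ that misses the stationary set of limit ordinals.
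\end{proof}

\section{Roots and acceptance}\label{S:roots}

From now on, a \emph{model} is a countable $M\prec H_\mu$ with $\fH\in M$.

\begin{definition}\label{def:root}
Let $M$ be a model. A \emph{root for $M$} is a set $X\prec(H,\in)$, possibly in a generic extension, such that
\begin{enumerate}[label=(\alph*)]
\item $\delta_X=\delta_M$, and $X$ is closed under every function $g:H\to H$ in $M$;
\item $X$ is selfgeneric;
\item every element of $H$ is $f(\delta_M)$ for some $f:\omega_1\to H$ in $X$.
\end{enumerate}
We say that $M$ \emph{accepts} $s\in H$ if some condition in $\Col(\omega,H)$ forces that $s$ belongs to a root for $M$.
\end{definition}

Clauses (b) and (c) say that $H$ is a generic ultrapower of the collapse of $X$. Every subset of $H$ in a $\Col(\omega,H)$-extension has a name in $H_\mu$, so \emph{acceptance is definable over $H_\mu$ from $H$}.

Below, $s\cat x$ is the finite sequence $s$ with the entry $x$ appended.

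\begin{lemma}\label{lem:accept}
Suppose that the model $M$ accepts $s\in H^{<\omega}$.
\begin{enumerate}
\item $M(s)\cap\omega_1=\delta_M$, and $M$ accepts every element of $M(s)\cap H$.
\item For every $x\in H$ there is $g:\omega_1\to H$ such that $g(\delta_M)=x$ and $M$ accepts $s\cat g$.
\item Every maximal antichain $\cA\in M(s)$ has a member $S$ such that $\delta_M\in S$ and $M$ accepts $s\cat S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pass to a $\Col(\omega,H)$-extension with a root $X$ for $M$ that contains $s$. Then $M$ accepts every element of $X$. Each element of $M(s)\cap H$ is $g(s)$ for some $g:H\to H$ in $M$, so $M(s)\cap H\subseteq X$ by (a). This gives (1). Since $s\cat y\in X$ for all $y\in X$, items (2) and (3) follow from (c) and (b) respectively.
\end{proof}

\begin{proposition}\label{prop:many}
Assume that $\NS$ is precipitous, and let $\theta$ be regular with $H_\mu\in H_\theta$. There are projective stationary many $N\prec H_\theta$ such that $N\cap H_\mu$ is a model that accepts $\emptyset$.
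\end{proposition}

\begin{proof}
Fix a stationary $S\subseteq\omega_1$ and a club in $[H_\theta]^\omega$. Inside this club choose a continuous chain $(N_\xi:\xi<\omega_1)$ of elementary submodels of $H_\theta$ with $\fH,H_\mu,\xi\in N_\xi$, and put $M_\xi=N_\xi\cap H_\mu$. We need a $\xi$ such that $M_\xi$ accepts $\emptyset$ and $\delta_{M_\xi}\in S$.

Let $U\subseteq\NS^+$ be generic with $S\in U$, let $j:V\to W$ be the ultrapower embedding with $W$ transitive, and let $\kappa=\omega_1^V$. By continuity, the $\kappa$-th term of $j((M_\xi:\xi<\omega_1))$ is
\[ M=\bigcup_{\xi<\kappa}j(M_\xi)=\bigcup_{\xi<\kappa}j[M_\xi]. \]
So $M\subseteq\ran(j)$ and $\delta_M=\kappa\in j(S)$. The set $X=j[H]\prec j(H)$ is a root for $M$, with $j(H)$ in place of $H$:
\begin{enumerate}[label=(\alph*)]
\item $\delta_X=\kappa$, and $X$ is closed under $j(g)$ for every $g:H\to H$ in $V$;
\item a maximal antichain in $X$ has the form $j(\cA)$, and if $T\in\cA\cap U$, then $\kappa\in j(T)\in j(\cA)\cap X$;
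\item every element of $j(H)$ is $j(f)(\kappa)$ for some $f:\omega_1\to H$ in $V$, and any such $f$ belongs to $H$.
\end{enumerate}
Let $h$ be $\Col(\omega,j(H))$-generic over $V[U]$. In $W[h]$ both $j(H)$ and $M$ are countable, so the existence of a root for $M$ is a $\Sigma^1_1$ statement about a real of $W[h]$. It is true in $V[U][h]$, and therefore in $W[h]$. Thus $M$ accepts $\emptyset$ in $W$, and the elementarity of $j$ gives the required $\xi$.
\end{proof}

\section{The forcing $\bbP(\lambda,\mu)$}\label{S:forcing}

\begin{definition}
A condition in $\bbP=\bbP(\lambda,\mu)$ is a pair $(s,\cM)$ such that
\begin{enumerate}[label=(\alph*)]
\item $s\in H^{<\omega}$;
\item $\cM$ is a finite set of models, each of which accepts $s$;
\item if $M,K\in\cM$ are distinct, then $M\in K(s)$ or $K\in M(s)$.
\end{enumerate}
We let $(t,\cN)\leq(s,\cM)$ if $t\supseteq s$ and $\cN\supseteq\cM$.
\end{definition}

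Note that $\bbP\subseteq H_\mu$. Clause (c) persists when $s$ is extended, because $K(s)\subseteq K(t)$ for $s\subseteq t$. If $M,K\in\cM$ and $M\in K(s)$, then $M(s)\subseteq K(s)$, and $\delta_M<\delta_K$ by Lemma~\ref{lem:accept}(1). So the ordinals $\delta_M$ for $M\in\cM$ are distinct, and
\begin{equation}\label{eq:order}
\delta_M<\delta_K\quad\Longrightarrow\quad M\in K(s)\ \text{ and }\ M(s)\subseteq K(s).
\end{equation}

\begin{proposition}\label{prop:ssp}
If $\NS$ is precipitous, then $\bbP$ is strongly ssp.
\end{proposition}

\begin{proof}
Let $\theta\gg\bbP$ be regular. By Proposition~\ref{prop:many}, every element of $H_\mu$ lies in a model of some condition, so $H_\mu\in H_\theta$. By the same proposition, it is enough to consider a countable $N\prec H_\theta$ containing $\bbP$, $\fH$ and $H_\mu$ such that $M=N\cap H_\mu$ accepts $\emptyset$. Let $(s,\cM)\in\bbP\cap N$. Then $s\in M$ and $\cM\subseteq M$, so $p^*=(s,\cM\cup\{M\})$ is a condition by Lemma~\ref{lem:accept}(1).

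Given $q=(t,\cN)\leq p^*$, we show that $\bar q=(t,\cN\cap M(t))$ is a trace of $q$ on $N$. As $\bar q\in M(t)\subseteq N(t)$, equation \eqref{eq:hull} gives $N(\bar q)\cap H_\mu\subseteq M(t)$. In particular $N(\bar q)\cap\omega_1=\delta_N$. Let $r=(u,\cR)\leq\bar q$ belong to $N(\bar q)$, and hence to $M(t)$. Each $K\in\cN\setminus M(t)$ satisfies $K=M$ or $M\in K(t)$, so $r\in K(t)$. Therefore $K$ accepts $u$, and $\cR\subseteq K(t)\subseteq K(u)$. The remaining members of $\cN$ are in $\cR$. Thus $(u,\cR\cup\cN)$ is a condition below both $r$ and $q$.
\end{proof}

We cannot simply append an arbitrary set $x$ to the sequence, since the lower models need not accept it. The next lemma appends a code for $x$ instead.

\begin{lemma}\label{lem:descent}
Let $(s,\cM)\in\bbP$, $x\in H$ and $\delta\leq\omega_1$. Suppose that every $K\in\cM$ with $\delta_K\geq\delta$ accepts $s\cat x$. Then there is $f\in H$ such that $(s\cat f,\cM)\in\bbP$ and $x\in\Sk(s\cat f,\delta)$.
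\end{lemma}

\begin{proof}
We use induction on the number of $M\in\cM$ with $\delta_M<\delta$. If there are none, take $f=x$. Otherwise let $M$ be the one with the largest $\delta_M$. By Lemma~\ref{lem:accept}(2) there is a $\lhd$-least $g$ such that $g(\delta_M)=x$ and $M$ accepts $s\cat g$.

Let $K\in\cM$ with $\delta_K>\delta_M$. Then $\delta_K\geq\delta$, so $K$ accepts $s\cat x$. By \eqref{eq:order}, $K(s\cat x)$ contains $M$, $s$, $x$ and $\fH$, and $g$ is definable in $H_\mu$ from these. Hence $K$ accepts $s\cat g$, by Lemma~\ref{lem:accept}(1).

So the induction hypothesis applies to $g$ and $\delta_M$. It gives $f$ such that $(s\cat f,\cM)\in\bbP$ and $g\in\Sk(s\cat f,\delta_M)$. Then $x=g(\delta_M)\in\Sk(s\cat f,\delta)$.
\end{proof}

\begin{proposition}\label{prop:generic}
Let $G\subseteq\bbP$ be generic over $V$, and let $b=\bigcup\{s:(s,\cM)\in G\}$.
\begin{enumerate}
\item $\Sk(b,\omega_1^V)=H$.
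\item If $\delta<\omega_1^V$ and $\delta\notin\Sk(b,\delta)$, then $\Sk(b,\delta)$ is selfgeneric.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\delta=\omega_1$ the hypothesis of Lemma~\ref{lem:descent} is vacuous, so (1) follows by density.

For (2), note that $\Sk(b,\delta)\cap\omega_1^V$ is an ordinal, and so equals $\delta$. Let $\cA\in\Sk(b,\delta)$ be a maximal antichain. Some condition $(s,\cM)\in G$ has $\cA\in\Sk(s,\delta)$, and so do all its extensions. By density, it suffices to extend an arbitrary $(s,\cM)$ with $\cA\in\Sk(s,\delta)$ to a condition $(t,\cM)$ such that $\Sk(t,\delta)$ contains either $\delta$ or a set $S\in\cA$ with $\delta\in S$. Indeed, the first alternative cannot occur in $G$.

Suppose first that $\delta\neq\delta_M$ for all $M\in\cM$. Every $K\in\cM$ with $\delta_K\geq\delta$ then contains $\delta$, and so accepts $s\cat\delta$. Apply Lemma~\ref{lem:descent} with $x=\delta$.

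Suppose now that $\delta=\delta_M$ with $M\in\cM$. Then $\cA\in\Sk(s,\delta)\subseteq M(s)$. By Lemma~\ref{lem:accept}(3) there is a $\lhd$-least $S\in\cA$ such that $\delta\in S$ and $M$ accepts $s\cat S$. If $K\in\cM$ and $\delta_K>\delta$, then $K(s)$ contains $M$, $s$, $\cA$ and $\fH$ by \eqref{eq:order}. So it contains $S$, and $K$ accepts $s\cat S$. Apply Lemma~\ref{lem:descent} with $x=S$.
\end{proof}

\begin{theorem}\label{thm:main}
Assume that $\NS$ is precipitous. The forcing $\bbP(\lambda,\mu)$ is strongly ssp, and it adds a countable transitive model $\sM_0$ together with a generic iteration of $\sM_0$ of length $\omega_1$ whose direct limit is $H_\lambda^V$. If $H_\lambda^\#$ exists in $V$, then $\sM_0$ is iterable in the extension.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:ssp} and Lemma~\ref{lem:ssp}, $\bbP$ is strongly ssp and preserves $\omega_1$. In $V[G]$, define a chain of countable substructures of $\fH$ by
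\[ X_0=\Sk(\ran(b)),\qquad X_{\alpha+1}=\Sk(X_\alpha\cup\{\delta_{X_\alpha}\}), \]
taking unions at limit ordinals below $\omega_1$. Each $X_\alpha$ is generated by $\ran(b)$ and some countable ordinals, so $X_\alpha=\Sk(b,\delta_{X_\alpha})$. The ordinals $\delta_{X_\alpha}$ are strictly increasing, and hence cofinal in $\omega_1$. By Proposition~\ref{prop:generic}, the union of the chain is $H$ and every $X_\alpha$ is selfgeneric. Let $\sM_0$ be the collapse of $X_0$, and apply Lemmas~\ref{lem:chain} and~\ref{lem:iterable}.
\end{proof}

The consequences drawn in \cite[Corollary 5.11]{DV} follow for $\bbP(\lambda,\mu)$ in the usual way. The last of them is due to Claverie and Schindler \cite{CS}.

\begin{corollary}\label{cor:main}
Assume that $\NS$ is precipitous.
\begin{enumerate}
\item If $H_\theta^\#$ exists, where $\theta=(2^{<\mu})^+$, then $\bbP(\lambda,\mu)$ forces $\utwo>\lambda$.
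\item If $H_\lambda^\#$ exists and the bounded forcing axiom holds for $\bbP(\lambda,\mu)$, then $\utwo=\omega_2$.
\item Bounded Martin's Maximum implies $\utwo=\omega_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $H_\lambda^\#$ exists, then by Theorem~\ref{thm:main} and Lemma~\ref{lem:bound},
\begin{equation}\label{eq:real}
\bbP\Vdash\text{``there is a real $x$ with }\lambda<\omega_1^{+L[x]}\text{''}.
\end{equation}

(1) Every set in $H_\theta$ has a sharp, so \eqref{eq:real} holds. By \eqref{eq:u2}, it remains to see that every real $y\in V[G]$ has a sharp. As $|\bbP|\leq 2^{<\mu}$, we may identify $\bbP$ with a poset on a subset of $2^{<\mu}$ and find $a\subseteq 2^{<\mu}$ in $V$ that codes $\bbP$ and a name for $y$. Since $a^\#$ exists, there is a nontrivial elementary embedding of $L[a]$ into itself with critical point above $2^{<\mu}$. It lifts to $L[a][G]$ and restricts to $L[y]$, so $y^\#$ exists.

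(2) By Bagaria's theorem \cite{B}, the bounded forcing axiom for (the Boolean completion of) $\bbP$ implies that every $\Sigma_1$ statement with parameters in $H_{\omega_2}$ that is forced by $\bbP$ is true. Let $0<\gamma<\omega_2$. The statement that some $L_\beta[x]$, with $x$ a real, contains a map from $\omega_1$ onto $\gamma$ is $\Sigma_1$ in $\omega_1$ and $\gamma$. It is forced, by \eqref{eq:real}, and hence true. Every real has a sharp because $H_\lambda^\#$ exists, so $\gamma<\utwo$ by \eqref{eq:u2}.

(3) Bounded Martin's Maximum implies that every set has a sharp \cite[Theorem 1.3]{S}, and it applies to $\bbP$ because $\bbP$ is ssp. Now use (2).
\end{proof}

\begin{remark}
The two further properties of the first model noted in \cite[Remark 5.12]{DV}, which go back to \cite{KLZ}, also hold here. By Proposition~\ref{prop:generic}(1), $H$ is covered by the ranges of the countably many functions $f:\omega_1^{<\omega}\to H$ in $X_0$. It follows that every countable $Y\prec(H,\in)$ with $X_0\subseteq Y$ equals $\Sk(b,\delta_Y)$. So every such $Y$ is selfgeneric, by Proposition~\ref{prop:generic}(2).
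\end{remark}

\end{document}
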